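# Factor-robust granular instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granular identification is thought to force a choice between unrestricted spillover heterogeneity and latent factors with unknown loadings. I show that the choice arises from using covariances alone, and I find the exact number of latent factors that heterogeneous spillovers among $n$ units can withstand. The number is zero for uncorrelated shocks. It is the largest integer below $n/2$ for skewed, mean-independent shocks, which may share stochastic volatility. It is $n-2$ for independent non-Gaussian shocks. Identification is global, the factors may depend on one another arbitrarily, and one additional factor produces a counterexample in each case. I propose a reduced-rank estimator that needs only an upper bound on the number of factors. Its $\sqrt T$ rate and the coverage of its confidence sets hold uniformly, including under weak or absent factors. Identification extends to spillovers that depend on the source of the shock.

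## 1 Introduction

A country's borrowing costs may move with those of its neighbors because distress spills over or because all of them face the same news. An investor's holdings may move with prices for the same two reasons. Separating an equilibrium response from an exposure to common shocks is the central difficulty in estimating macroeconomic multipliers and demand elasticities.

Gabaix and Koijen (2024) address this difficulty with granular instrumental variables (GIV), which use shocks to individual units as instruments for an aggregate. Qian (2023) shows that uncorrelated shocks identify a separate spillover coefficient for every unit, and calls the resulting estimator robust GIV (RGIV). He also shows that his moment conditions have more than one root once a single latent factor is added. He concludes that either the heterogeneity or the correlation of the shocks must be restricted, and asks what other conditions would preserve global identification. Both features are routine in applications.

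This paper answers that question for the model
$$r_{it}=\phi_i r_{St}+\lambda_i'f_t+u_{it},\qquad i=1,\dots,n,$$
where $r_{St}$ is the size-weighted outcome and $n$ is fixed. The spillovers, the loadings, the number of factors and all distributions are unknown. Provided no factor is specific to one unit, Theorem 1 gives the following thresholds.

| Idiosyncratic shocks | Largest number of factors for which $\phi$ is always identified |
|---|---|
| Uncorrelated | $0$ |
| Mean independent and skewed | $\lceil n/2\rceil-1$ |
| Independent and non-Gaussian | $n-2$ |

With the eleven sovereign spreads in Qian's application, the thresholds are zero, five and nine. Covariance-based factor analysis can handle at most six factors among eleven series even without spillovers (Ledermann, 1937).

The failure in the first row is severe. I derive the identified set under uncorrelatedness and show that it gives only an upper bound on the aggregate multiplier. The failures just beyond the other two thresholds are exceptional. For example, under mean independence and a rank condition on the loadings, up to $n-3$ factors are allowed for almost every value of the factors' third moments.

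The argument leads to an estimator, which I call factor-robust GIV (FGIV). RGIV sets the mean of every cross-product of residuals to zero. FGIV instead asks that the covariance matrix between those cross-products and the outcomes have low rank, or that its fourth-order analogue do so. I bound the distance from low rank below by a multiple of the error in $\phi$. The multiple does not depend on the distribution of the factors, and this gives uniformly valid inference.

**Literature.** Banafti and Lee (2022) and Gopalan Ramachandran (2026) combine GIV with principal components in large panels with a common elasticity. Hahn, He, Liao and Zhou (2026) recover factor-free directions at fixed $n$ from the covariance matrix when the idiosyncratic variances are equal. They also extend their supply and demand framework to heterogeneous elasticities. Proposition 1 below shows that equal or even known variances do not suffice in the spillover model. Baumeister and Hamilton (2023) and Chaudhary, Fu and Zhou (2026) estimate unit-specific elasticities from idiosyncratic shocks. To my knowledge, exact factor thresholds have not been obtained before.

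Identification from non-Gaussianity goes back at least to Reiersøl (1950) and underlies independent component analysis (Comon, 1994). I borrow the differentiation argument of the Darmois–Skitovich theorem (Kagan, Linnik and Rao, 1973) and the use of slices of cumulant arrays (Cardoso and Souloumiac, 1993). Mesters and Zwiernik (2024) and Jiang (2025) identify simultaneous equations from cumulant restrictions such as diagonality, which non-Gaussian common factors violate. The third-order restriction below is that of Lewbel (2012), with his observed instrument replaced by an unknown combination of endogenous variables.

When the factors are themselves mutually independent, the third row of the table is close to results for models with more shocks than observables (Eriksson and Koivunen, 2004; Hoyer et al., 2008; Bonhomme and Robin, 2009; Dai et al., 2026). Here their joint distribution is free. Tramontano, Drton and Etesami (2024) allow general confounding along a known graph and study generic identification. Montiel Olea, Plagborg-Møller and Qian (2022) stress that shared volatility makes independence doubtful. Their concern motivates the second row and Section 5.2.

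**Outline.** Section 2 gives the argument for four units. Section 3 contains the identification and estimation results. Section 4 covers testing, Section 5 gives extensions, and Section 6 concludes.

## 2 Simple illustration

**Notation.** Sizes $S_i\in(0,1)$ sum to one, and $X_S=\sum_iS_iX_i$. The residual at a candidate $\phi$ is $v_{it}(\phi)=r_{it}-\phi_ir_{St}$. I write $e_i$ for a coordinate vector, $\mathbf 1$ for the vector of ones, $\circ$ for the entrywise product, and $s_j(M)$ for the $j$th largest singular value of $M$. Time subscripts are dropped when possible.

### 2.1 Four units and one factor

Let $r_i=\phi_ir_S+\lambda_if+u_i$ for $i=1,\dots,4$, with $\phi_S<1$. Suppose for now that $u_1,\dots,u_4,f$ are independent with mean zero and that every $E[u_i^3]$ is nonzero. Write $v_i=\lambda_if+u_i$, so that $r_S=v_S/(1-\phi_S)$.

The RGIV moments fail because $E[v_iv_j]=\lambda_i\lambda_jE[f^2]$. Now take a combination $z=a'v$ with $a'\lambda=0$. It equals $a'u$, so
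$$E[z\,v_iv_j]=0\qquad\text{for all }i\ne j, \tag{1}$$
whatever the distribution of $f$. These factor-free combinations form a three-dimensional space. The researcher does not know this space, because it depends on both $\phi$ and $\lambda$.

### 2.2 Why the unknown instrument suffices

Suppose a rival model, with spillovers $\tilde\phi$ and its own factor, generates the same data. It has its own three-dimensional space of factor-free combinations of the four outcomes. The two spaces share a plane, and every $z$ in that plane satisfies (1) in both models.

Let $\Delta=\phi-\tilde\phi$, let $\bar v$ be the residual at the midpoint $(\phi+\tilde\phi)/2$, and let $\omega_j=E[z\,r_S\bar v_j]$. Subtracting the two versions of (1) gives
$$\Delta_i\omega_j+\Delta_j\omega_i=0\qquad\text{for all }i\ne j.$$
Suppose $\Delta_1\ne0$. Choose a nonzero $z$ in the plane with $\omega_1=0$. Then every $\omega_j$ is zero. The midpoint also has a size-weighted spillover below one, so each $v_j$ is a linear combination of the entries of $\bar v$. Hence
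$$0=E[z\,r_Sv_j]=\frac{a_jS_jE[u_j^3]}{1-\phi_S}\qquad\text{for all }j,$$
which forces $z=0$. This is a contradiction, so the two models have the same spillovers.

## 3 General model and main results

### 3.1 Assumptions

**Assumption 1** (Latent factor model).

(i) *Model.* For fixed $n\ge4$ and known sizes,
$$r_{it}=\phi_ir_{St}+\lambda_i'f_t+u_{it},\qquad i=1,\dots,n,\qquad \phi_S<1,$$
where $(u_t,f_t)$ is i.i.d. over time.

(ii) *Factors.* The dimension $m_0$ of $f_t$ is unknown and at most $m$. The matrix $\Lambda=[\lambda_1,\dots,\lambda_n]'$ has rank $m_0$ after any one row is deleted.

Part (ii) says that no combination of the factors loads on a single unit. I consider three conditions on the shocks.

**Condition U** (Uncorrelated). The vector $(u,f)$ has mean zero and a diagonal covariance matrix, with $D=\operatorname{Var}(u)$ positive definite and $\operatorname{Var}(f)=I$.

**Condition MI** (Mean independent and skewed). The vector $(u,f)$ has finite third moments and $E[f\mid u]=0$. For every $i$, $E[u_i\mid u_{-i},f]=0$ and $E[u_i^3]\ne0$.

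**Condition I** (Independent and non-Gaussian). The variables $u_1,\dots,u_n$ and the vector $f$ are mutually independent. No $u_i$ is Gaussian or constant.

Condition MI holds when independent mean-zero innovations, skewed for the $u_i$, are multiplied by positive volatilities that are independent of the innovations and third moments are finite. The volatilities may depend on one another in any way. The condition does exclude a contemporaneous leverage effect, $E[u_i^2f]\ne0$. Condition I requires no moments.

A *structure* consists of $\phi$, $\Lambda$ and the distribution of $(u,f)$. The spillovers of a structure are *identified* under a condition if every structure that satisfies Assumption 1 and that condition, and generates the same distribution of $r_t$, has the same $\phi$.

### 3.2 Identification

**Theorem 1** (Exact factor thresholds). *The spillovers of every structure satisfying Assumption 1 and the stated condition are identified*

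*(i) under Condition U, if and only if $m=0$;*

*(ii) under Condition MI, if and only if $m<n/2$;*

*(iii) under Condition I, if and only if $m\le n-2$.*

*Proof.* See Appendices A.1–A.3. ∎

Sufficiency in (i) is Lemma 1 of Qian (2023). Parts (ii) and (iii) have no exceptional parameter values and allow equal sizes. Their counterexamples match the whole distribution of the data with two structures whose multipliers $1/(1-\phi_S)$ differ by a factor of two.

Parts (ii) and (iii) also hold if an independent mean-zero Gaussian vector with unknown covariance is added to the errors. Such a vector changes neither the third moments nor the fifth derivatives of the log characteristic function, and the proofs use only these. The covariance matrix of the errors can therefore be left unrestricted.

The next result describes the failure in (i). Let $\phi_0$ be the true value, $\tau^2=\operatorname{Var}(r_S)$ and $\beta=\operatorname{Cov}(r,r_S)/\tau^2$. For $b\in\mathbb R^{m_0}$, define
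$$\phi(b)=\beta-\sqrt{1+\|b\|^2}\,(\beta-\phi_0)-\Lambda b/\tau .$$

**Proposition 1** (What covariances identify). *Impose Assumption 1 and Condition U, with $m_0\ge1$.*

*(i) Every $\phi(b)$ has $\phi_S(b)<1$ and generates the same distribution of $r_t$ with $m_0$ factors, shocks satisfying Condition U, and the same $D$. The new loadings satisfy Assumption 1(ii) for $b$ near zero.*

*(ii) The multiplier $1/(1-\phi_S(b))$ ranges over $(0,\ \tau/\sqrt{S'DS}\,]$.*

*(iii) Suppose $m_0=m$ and that, after any row is deleted, $[DS,\Lambda]$ has two disjoint sets of $m+1$ linearly independent rows. Then $\{\phi(b):b\in\mathbb R^m\}$ is exactly the identified set.*

*Proof.* See Appendix A.4. ∎

For example, suppose the true multiplier is 2 and idiosyncratic shocks explain a quarter of the variance of $r_S$. Then every multiplier in $(0,4]$ fits. The granular share of aggregate variance, the object studied by Gabaix (2011), can be any number in $(0,1]$.

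**Proposition 2** (Beyond the thresholds). *Impose Assumption 1.*

*(i) Impose Condition MI and $m\le n-3$. Suppose $\Lambda$ keeps its rank after any three rows are deleted. If $m_0\le2$, the spillovers are identified. If $m_0\ge3$, they are identified unless $E[(c'f)ff']$ has rank at most two for all $c$ in some two-dimensional space. That exception is a Lebesgue null set of third-moment arrays.*

*(ii) Impose Condition I and $m=n-1$. The spillovers are identified unless $m_0=n-1$ and some $\lambda_k$ is a multiple of $\lambda_S$.*

*Proof.* See Appendix A.5. ∎

### 3.3 FGIV estimator

Fix an order $k\in\{3,4\}$. Let $M(\phi)$ have columns indexed by $l=1,\dots,n$ and entries given by the joint cumulants
$$
\begin{aligned}
k=3:&\quad \operatorname{cum}\big(v_i(\phi),v_j(\phi),r_l\big), &&\text{one row for each } i<j,\\
k=4:&\quad \operatorname{cum}\big(v_i(\phi),v_j(\phi),r_p,r_l\big), &&\text{one row for each } i<j \text{ and each } p.
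\end{aligned}
$$
Then $M(\phi)=L_\phi\mathcal K$, where $\mathcal K$ is the array of $k$th cumulants of $r_t$ and $L_\phi$ is a known linear map. Let $\widehat{\mathcal K}$ be the array of sample cumulants and $\widehat M(\phi)=L_\phi\widehat{\mathcal K}$. Let $\widehat V$ be the plug-in delta-method estimator of the asymptotic variance of $\sqrt T(\widehat{\mathcal K}-\mathcal K)$.

**Definition 1.** For a parameter space $\Phi$, the *FGIV estimator* is
$$\widehat\phi=\arg\min_{\phi\in\Phi}\widehat Q(\phi),\qquad \widehat Q(\phi)=\sum_{j>m}s_j\big(\widehat M(\phi)\big)^2 .$$
Let $\widehat c(\phi)$ be the $1-\alpha$ quantile of $s_1(L_\phi Z)$ for $Z\sim N(0,\widehat V)$. For any fixed $\epsilon>0$, the *FGIV confidence set* is
$$\mathcal C_T=\big\{\phi\in\Phi:\ \sqrt T\,s_{m+1}\big(\widehat M(\phi)\big)\le\widehat c(\phi)+\epsilon\big\}.$$

The objective has the form of the rank statistic of Robin and Smith (2000). It is minimized over the $n$ spillovers alone. As in Andrews and Shi (2013), $\epsilon$ can be arbitrarily small and serves to cover degenerate limits.

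**Assumption 2** (Estimation). The set $\Phi$ is compact and contains $\phi_0$, and $\phi_S<1$ on $\Phi$. For constants $\bar K<\infty$ and $\underline\kappa>0$, $E\|r_t\|^{2k+1}\le\bar K$ and one of the following holds.

(i) $k=3$, Condition MI holds, $2m\le n-2$, and $\min_i|E[u_i^3]|\ge\underline\kappa$.

(ii) $k=4$, Condition I holds, $m\le n-2$, and some unit vector $a$ with $\Lambda'a=0$ has $\min_i|a_i\operatorname{cum}_4(u_i)|\ge\underline\kappa$.

By Assumption 1(ii), the last bound holds for some $\underline\kappa>0$ whenever every shock has nonzero excess kurtosis. There is no lower bound on the strength of the factors.

**Lemma 1** (Global separation). *Impose Assumptions 1 and 2. Then $M(\phi_0)$ has rank at most $m$, and*
$$s_{m+1}\big(M(\phi)\big)\ge c\,\|\phi-\phi_0\|\qquad\text{for all }\phi\in\Phi,$$
*where $c>0$ depends only on $n$, $S$, $\Phi$ and $\underline\kappa$.*

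**Theorem 2** (Uniform rate and coverage). *Consider any sequence of structures, indexed by $T$, that satisfies Assumptions 1 and 2 with fixed $n,m,k,S,\Phi,\bar K,\underline\kappa$. Then*
$$\widehat\phi-\phi_0=O_p(T^{-1/2}),\qquad \liminf_{T\to\infty}P(\phi_0\in\mathcal C_T)\ge1-\alpha,\qquad \sup_{\phi\in\mathcal C_T}\|\phi-\phi_0\|=O_p(T^{-1/2}).$$

With $k=4$, the researcher can set $m=n-2$ and never select a number of factors. The confidence set is generally conservative. When the rank is known, the estimator has a normal limit.

**Theorem 3** (Asymptotic normality). *Fix a structure satisfying Assumptions 1 and 2, with $\phi_0$ interior to $\Phi$ and $M(\phi_0)$ of rank $m$. Let $A$ and $B$ be orthonormal bases of the left and right null spaces of $M(\phi_0)$. Let $\Gamma$ be the Jacobian of $\operatorname{vec}(A'M(\phi)B)$ at $\phi_0$, and let $\Sigma$ be the asymptotic variance of $\sqrt T\operatorname{vec}(A'\widehat M(\phi_0)B)$. Then $\Gamma$ has full column rank and*
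$$\sqrt T(\widehat\phi-\phi_0)\xrightarrow{d}N\big(0,\ (\Gamma'\Gamma)^{-1}\Gamma'\Sigma\,\Gamma(\Gamma'\Gamma)^{-1}\big).$$

*Proofs.* See Appendix A.6. ∎

## 4 Testing

### 4.1 Specification test

Reject the model with at most $m$ factors when $\mathcal C_T$ is empty. By Theorem 2, the asymptotic size is at most $\alpha$.

The test detects omitted factors. Suppose Assumptions 1 and 2 hold with a larger bound $m'$, and that $M(\phi_0)$ has rank above $m$. Then $s_{m+1}(M(\phi))$ is positive at $\phi_0$. It is positive elsewhere by Lemma 1 applied with $m'$. By compactness it is bounded away from zero, so the rejection probability tends to one.

### 4.2 Homogeneity test

Reject $\phi_1=\dots=\phi_n$ when $\mathcal C_T$ contains no vector with equal entries. By Theorem 2, the asymptotic size is at most $\alpha$ however much the factor loadings differ across units. Power tends to one whenever $\sqrt T$ times the distance of $\phi_0$ from the null diverges.

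## 5 Extensions

### 5.1 Spillovers that depend on their source

Qian (2023) also asks whether responses may differ by the origin of the shock. Replace the equation and sign restriction in Assumption 1(i) by
$$r_i=\phi_i'W_ir+\lambda_i'f+u_i, \tag{2}$$
where the rows of the known matrix $W_i$ define the aggregates to which unit $i$ responds. Let $\Pi$ have rows $\phi_i'W_i$, and require $I-\Pi$ to be invertible. Define
$$\rho_i=\min_{c\ne0}\ \#\big\{j\ne i:\ c'W_i(I-\Pi)^{-1}e_j\ne0\big\}.$$
This is the smallest number of other units whose shocks move a combination of unit $i$'s aggregates.

**Theorem 4.** *Impose (2) and Assumption 1(ii). The vector $\phi_i$ is identified under Condition MI if $\rho_i\ge2m+2$, and under Condition I if $\rho_i\ge m+2$.*

*Proof.* See Appendix A.7. ∎

Suppose all units respond to the same $K$ aggregates, so that $\Pi=\Psi W$. Then $W(I-\Pi)^{-1}=(I_K-W\Psi)^{-1}W$, and $\rho_i$ can be computed from $W$ alone. If any $K$ columns of $W$ are linearly independent, then $\rho_i\ge n-K$. All $nK$ coefficients are then identified when
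$$K+2m\le n-2\ \ \text{(Condition MI)}\qquad\text{or}\qquad K+m\le n-2\ \ \text{(Condition I)}.$$
For separate core and periphery averages, it suffices that each group has at least $2m+3$ or $m+3$ members, respectively.

### 5.2 Symmetric shocks with common volatility

Symmetric shocks with a shared volatility satisfy neither Condition MI nor Condition I. Kurtosis identifies the spillovers in this case.

**Condition CV** (Common volatility). The shocks are $u=h\varepsilon$ for a scalar $h>0$. The variables $\varepsilon_1,\dots,\varepsilon_n$ and the vector $(h,f)$ are mutually independent with finite fourth moments, and $\varepsilon$ and $f$ have mean zero. Every $\varepsilon_i$ has nonzero excess kurtosis. Either $E[\varepsilon_i^3]=0$ for all $i$, or $E[h^3f]=0$.

**Theorem 5.** *Impose Assumption 1 and Condition CV, with $m\le n-6$. Let $D=\operatorname{Var}(u)$. If $[DS,\Lambda]$ keeps its rank after any three rows are deleted, the spillovers are identified.*

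*Proof.* See Appendix A.8. ∎

With symmetric $\varepsilon_i$, the volatility may depend on the factors in any way. I do not claim that the constant six is sharp.

### 5.3 Demand systems

Consider $n$ demand equations $y_i=\phi_ip+v_i$ and a supply equation $y_S=\gamma p+v_0$, with $\phi_S<\gamma$. Let the $n+1$ errors have the factor structure above. Put $x_i=S_iv_i$ and $x_0=-v_0$, so that $\sum_{i=0}^nx_i=(\gamma-\phi_S)p$. Any two structures are then related by equation (3) of the Appendix, with $1+\mathbf 1'\delta=(\tilde\gamma-\tilde\phi_S)/(\gamma-\phi_S)>0$. Theorem 1(ii) and (iii) therefore hold for $(\phi,\gamma)$ with $n+1$ in place of $n$.

## 6 Discussion

Unrestricted spillover heterogeneity is compatible with unknown latent factors. The number of factors that can be allowed depends on the sense in which shocks are idiosyncratic. Uncorrelatedness allows none, mean independence with skewness allows just under half the number of units, and independence with non-Gaussianity allows all but two.

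Several questions remain. First, the constant in Lemma 1 shrinks as the shocks approach Gaussianity, and I have not studied finite-sample precision. Second, the estimation theory does not cover the boundary case $n=2m+1$ under Condition MI, Proposition 2, or Section 5. Third, FGIV uses one order of cumulants without weighting, so adding covariances and efficient weights should improve its precision.

## Appendix A. Main proofs

### A.1 Setup and two lemmas

Take two structures that generate the same distribution of $r$, and mark the second with tildes. Put $x_i=S_iv_i(\phi)$ and $\tilde x_i=S_iv_i(\tilde\phi)$. Since $\mathbf 1'x=(1-\phi_S)r_S$,
$$\tilde x=Gx,\qquad G=I+\delta\mathbf 1',\qquad \delta_i=\frac{S_i(\phi_i-\tilde\phi_i)}{1-\phi_S},\qquad 1+\mathbf 1'\delta=\frac{1-\tilde\phi_S}{1-\phi_S}>0. \tag{3}$$
Identification means $\delta=0$. The inverse is $G^{-1}=I-\eta\mathbf 1'$, where $\eta=\delta/(1+\mathbf 1'\delta)$. For $a\in\mathbb R^n$, write $\ell(a)=\eta'a$ and $\tilde a=a-\ell(a)\mathbf 1$, so that $a'x=\tilde a'\tilde x$.

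Except in Appendix A.4, I absorb $S_i$ into $u_i$ and $\lambda_i$. Then $x=\Lambda f+u$ and $\tilde x=\tilde\Lambda\tilde f+\tilde u$ in distribution. The factor-free combinations of the two structures are
$$\mathcal Z=\{a:\Lambda'a=0\},\qquad \tilde{\mathcal Z}=\{a:\tilde\Lambda'\tilde a=0\}.$$
Each has dimension at least $n-m$. I use one elementary equivalence repeatedly. The matrix $\Lambda$ keeps its rank after any $j$ rows are deleted if and only if its column space has no nonzero vector with at most $j$ nonzero entries. This holds in turn if and only if any $j$ coordinates are linearly independent as functions on $\mathcal Z$.

**Lemma A1.** *Let $\delta\ne0$ satisfy $1+\mathbf 1'\delta>0$, and let $H=I+\frac12\delta\mathbf 1'$. Let $\mathcal W$ be the space of $w$ for which $G\operatorname{diag}(w)G'$ is diagonal.*

*(a) For each $i$, every two-dimensional subspace contains a $w\ne0$ for which the off-diagonal part of row $i$ of $G\operatorname{diag}(w)G'$ has norm $|\delta_i|\,\|Hw\|$. Hence $\dim\mathcal W\le1$.*

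*(b) If $\mathcal W\ne\{0\}$, then $\delta$ has at most two nonzero entries, and every $w\in\mathcal W$ vanishes wherever $\delta$ does.*

*Proof.* The matrix $H$ is invertible because $\det H=1+\frac12\mathbf 1'\delta>\frac12$. With $\omega=Hw$,
$$G\operatorname{diag}(w)G'=\operatorname{diag}(w)+\delta\omega'+\omega\delta'. \tag{4}$$
For (a), choose $w\ne0$ in the subspace with $\omega_i=0$. Entry $(i,j)$ of (4) is then $\delta_i\omega_j$ for $j\ne i$.

For (b), take a nonzero $w\in\mathcal W$, so that $\delta_i\omega_j+\delta_j\omega_i=0$ for $i\ne j$. Then $\omega$ vanishes wherever $\delta$ does, and so does $w=\omega-\frac12(\mathbf 1'w)\delta$. On the support of $\delta$, any two of the ratios $\omega_i/\delta_i$ sum to zero. Three such ratios would force $\omega=0$. ∎

**Lemma A2.** *Suppose both structures satisfy Condition I and Assumption 1(ii), and $\tilde x=Gx$ for any invertible $G$, with $\tilde a=(G')^{-1}a$. If some $b\in\tilde{\mathcal Z}$ has $b_k\ne0$, then column $k$ of $G$ has exactly one nonzero entry.*

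*Proof.* Near the origin, the log characteristic function of $x$ has the two representations
$$\psi_0(\Lambda'\xi)+\sum_{l=1}^n\psi_l(\xi_l)=\tilde\psi_0(\tilde\Lambda'\tilde\xi)+\sum_{l=1}^n\tilde\psi_l(\tilde\xi_l),\qquad \xi=G'\tilde\xi .$$
Here $\psi_0$ belongs to $f$ and $\psi_l$ to $u_l$. All terms are continuous, so they can be differentiated in the sense of distributions.

By Assumption 1(ii), some $a\in\mathcal Z$ has $a_k\ne0$. Fix $i\ne j$. Differentiate in the directions $a$ and $b$, and then apply $\partial/\partial\xi_k$, $\partial/\partial\tilde\xi_i$ and $\partial/\partial\tilde\xi_j$. These five operators commute. The first removes $\psi_0$ and the second removes $\tilde\psi_0$. The third removes $\psi_l$ for $l\notin\{0,k\}$, and the last two remove $\tilde\psi_l$ for $l\ge1$. What remains is
$$a_kb_kG_{ik}G_{jk}\,\psi_k^{(5)}(\xi_k)=0 .$$
If $G_{ik}G_{jk}\ne0$, then $\psi_k$ is a polynomial near zero. By the local form of Marcinkiewicz's theorem, a characteristic function that equals the exponential of a polynomial near zero is that of a Gaussian or constant variable (Kagan, Linnik and Rao, 1973; Lukacs, 1970, Chapter 7). Condition I rules this out. ∎

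Under Condition MI, all mixed third moments of $u_1,\dots,u_n,f$ vanish. With $\kappa_i=E[u_i^3]$ and $C(c)=E[(c'f)ff']$, this gives
$$E[(a'x)xx']=\operatorname{diag}(\kappa\circ a)+\Lambda\,C(\Lambda'a)\,\Lambda' . \tag{5}$$
The last term is zero for $a\in\mathcal Z$. Applying (5) to both structures shows that
$$a\in\mathcal Z\cap\tilde{\mathcal Z}\quad\Longrightarrow\quad\kappa\circ a\in\mathcal W. \tag{6}$$

### A.2 Proof of Theorem 1: sufficiency

Suppose $\delta\ne0$.

*Part (i).* With $m=0$, the vector of shock variances lies in $\mathcal W$ and has no zero entry. This contradicts Lemma A1(b).

*Part (ii).* Since $m<n/2$ and $n\ge4$,
$$\dim\mathcal Z\ge3,\qquad\dim\tilde{\mathcal Z}\ge3,\qquad \dim\mathcal Z+\dim\tilde{\mathcal Z}\ge n+1. \tag{7}$$
I derive a contradiction from (7). By (6) and Lemma A1(a), $\mathcal Z\cap\tilde{\mathcal Z}$ has dimension at most one. This already settles the case $n\ge2m+2$. In the remaining case the intersection is spanned by some $d\ne0$, the dimensions sum to exactly $n+1$, and $\mathcal Z+\tilde{\mathcal Z}=\mathbb R^n$.

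By Lemma A1(b), $\delta$ has at most two nonzero entries and $d$ vanishes wherever $\delta$ does. Exchanging the two structures shows that $\tilde d=d-\ell(d)\mathbf 1$ also vanishes there. Hence $\ell(d)=0$. It follows that $\delta$ has exactly two nonzero entries, say $\delta_1$ and $\delta_2$. The map $a\mapsto(\ell(a),a_3,\dots,a_n)$ has kernel spanned by $d$.

For $a\in\mathcal Z$ and $b\in\tilde{\mathcal Z}$, compute $E[(a'x)(b'x)\tilde x_j]$ from (5) in each structure:
$$\tilde\kappa_j\big(a_j-\ell(a)\big)\big(b_j-\ell(b)\big)=\kappa_ja_jb_j+\delta_j\sum_l\kappa_la_lb_l. \tag{8}$$
The form $\ell$ cannot vanish on both spaces. Since (8) is symmetric in $a$ and $b$, assume that it does not vanish on $\mathcal Z$.

Let $N$ be the set of $j\ge3$ for which $a\mapsto a_j$ is not a multiple of $\ell$ on $\mathcal Z$. Then $\dim\mathcal Z\le2+|N|$, so $N$ is nonempty. For $j\in N$, we have $\delta_j=0$, and the functions $a_j$ and $a_j-\ell(a)$ are linearly independent on $\mathcal Z$. Equation (8) therefore gives $b_j=0$ and $\ell(b)=0$. Thus
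$$\tilde{\mathcal Z}\subseteq\{b:\ \ell(b)=0,\ b_j=0\text{ for }j\in N\}.$$
The right side has dimension $n-1-|N|$. Because $\dim\mathcal Z+\dim\tilde{\mathcal Z}=n+1$, the inclusion is an equality.

Since $\dim\tilde{\mathcal Z}\ge3$, some $k\ge3$ lies outside $N$, and then $e_k\in\tilde{\mathcal Z}$. Set $b=e_k$ in (8). The equation for $j=1$ gives $a_k=0$, and the equation for $j=k$ then gives $\ell(a)=0$. This holds for all $a\in\mathcal Z$, a contradiction.

*Part (iii).* Since $\dim\tilde{\mathcal Z}\ge2$, Lemma A2 applies to at least two indices $k$. For each of them $Ge_ke_k'G'$ is diagonal, so $e_k\in\mathcal W$. This contradicts Lemma A1(a). ∎

### A.3 Proof of Theorem 1: necessity

Part (i) follows from Proposition 1(i), since $\phi(b)\ne\phi_0$ for small $b\ne0$. For the other parts, any $\phi$ with $\phi_S<1$ and any $\delta$ with $1+\mathbf 1'\delta=2$ define an admissible $\tilde\phi$ through (3). It suffices to construct $x$ and $\tilde x$ such that $Gx$ has the distribution of $\tilde x$.

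*Part (ii).* Let $m\ge n/2$ and $\delta=(e_1+e_2)/2$. For $\xi\in\mathbb R^n$, we have $\ell=(\xi_1+\xi_2)/4$ and $\tilde\xi_j=\xi_j-\ell$.

*Step 1: loadings.* Let $J=\operatorname{diag}(J_3,\dots,J_n)$ have $\lceil n/2\rceil-1$ entries equal to $1$, followed by $\lfloor n/2\rfloor-1$ entries equal to $-1$. For generic $g$, the matrix $R=I-2gg'J/(g'Jg)$ has no zero entry. It satisfies $R^2=I$ and $RJR'=J$. Split $R'(\xi_3,\dots,\xi_n)'$ into $(y,z)$ according to the signs of $J$. Then
$$\sum_{j\ge3}J_j\xi_j^2=\|y\|^2-\|z\|^2,$$
and each $\xi_j$ with $j\ge3$ involves both $y$ and $z$.

Define the loadings by $\Lambda'\xi=(\ell,z)$ and $\tilde\Lambda'\tilde\xi=(\ell,y)$. Each has at most $\lceil n/2\rceil\le m$ columns. No $\xi_j$ lies in the span of $(\ell,z)$, and no $\tilde\xi_j$ lies in the span of $(\ell,y)$. Hence Assumption 1(ii) holds for both.

*Step 2: moments.* For $j=1,2$, set $D_j=2$, $\kappa_j=1$ and $\tilde\kappa_j=2$. For $j\ge3$, set $D_j=2+J_j$ and $\kappa_j=\tilde\kappa_j=J_j$. Set every $\tilde D_j=2$. Expanding,
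$$
\begin{aligned}
\sum_j\big(D_j\xi_j^2-\tilde D_j\tilde\xi_j^2\big)&=\|y\|^2-\|z\|^2+4\ell\sum_{j\ge3}\xi_j+(16-2n)\ell^2,\\
\sum_j\big(\kappa_j\xi_j^3-\tilde\kappa_j\tilde\xi_j^3\big)&=3\ell\big(\|y\|^2-\|z\|^2\big)-3\ell^2\sum_{j\ge3}J_j\xi_j+\Big(12+\sum_{j\ge3}J_j\Big)\ell^3 .
\end{aligned}
$$
Written in the variables $(\ell,y,z)$, neither right side has a monomial involving both $y$ and $z$. They therefore equal $\tilde Q_f(\ell,y)-Q_f(\ell,z)$ and $\tilde P_f(\ell,y)-P_f(\ell,z)$ for quadratic forms $Q_f,\tilde Q_f$ and cubic forms $P_f,\tilde P_f$. Adding the same large multiple of $\ell^2$ makes both quadratic forms positive definite.

*Step 3: distributions.* Put $Q(\xi,\zeta)=\sum_jD_j\xi_j^2+Q_f(\zeta)$ and $P(\xi,\zeta)=\sum_j\kappa_j\xi_j^3+P_f(\zeta)$. Let $p_1$ and $p_2$ be the Gaussian densities with characteristic functions $e^{-Q/2}$ and $e^{-Q/4}$. The ratio $P(\partial)p_2/p_1$ is bounded, so $p_1-\theta P(\partial)p_2$ is a probability density for small $\theta>0$. Give $(u,f)$ this density. Its characteristic function is
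$$\chi=e^{-Q/2}-\mathrm i\,\theta Pe^{-Q/4}.$$
The derivative of $\chi$ in $\xi_j$ vanishes on $\{\xi_j=0\}$, and its gradient in $\zeta$ vanishes on $\{\zeta=0\}$. These facts are equivalent to the conditional mean restrictions in Condition MI. Also $E[u_j^3]=6\theta\kappa_j\ne0$.

Construct $(\tilde u,\tilde f)$ in the same way, with the same small $\theta$. By Step 2, $Q(\xi,\Lambda'\xi)=\tilde Q(\tilde\xi,\tilde\Lambda'\tilde\xi)$, and likewise for $P$. Thus $\xi'x$ and $\tilde\xi'\tilde x$ have the same distribution for every $\xi$, as required.

*Part (iii).* Let $m\ge n-1$ and $\delta=e_1$. Let $u_1,\dots,u_n,f_2,\dots,f_n$ be independent and non-Gaussian, and put
$$x=u+\sum_{j\ge2}\big(e_j-\tfrac12e_1\big)f_j .$$
Then
$$Gx=(2u_1,f_2,\dots,f_n)'+\sum_{j\ge2}(e_j+e_1)u_j .$$
This is a structure with shocks $(2u_1,f_2,\dots,f_n)$ and factors $u_2,\dots,u_n$. The two loading spaces are orthogonal to $(2,1,\dots,1)$ and $(-1,1,\dots,1)$, respectively, so neither contains a coordinate vector. ∎

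### A.4 Proof of Proposition 1

Work in the original units. Let $\Omega=\operatorname{Var}(r-\beta r_S)$, which satisfies $\Omega S=0$, and let $q=\tau(\beta-\phi_0)$. The variance of $v(\phi_0)$ is
$$\Omega+qq'=D+\Lambda\Lambda'. \tag{9}$$
Multiplying by $S$ gives $q_Sq=DS+\Lambda\lambda_S$ and $q_S^2=S'DS+\|\lambda_S\|^2$, where $q_S=\tau(1-\phi_{0S})>0$.

*Part (i).* Let $g=\sqrt{1+\|b\|^2}$, and define
$$[\tilde q,\tilde\Lambda]=[q,\Lambda]\,O,\qquad O=\begin{pmatrix}g&b'\\ b&I+bb'/(1+g)\end{pmatrix}.$$
With $E_0=\operatorname{diag}(1,-I)$, we have $OE_0O'=E_0$. Hence $(\tilde q,\tilde\Lambda)$ also satisfies (9). Moreover $\tilde q=\tau(\beta-\phi(b))$, and $\tilde q_S=gq_S+\lambda_S'b$ is positive because $q_S>\|\lambda_S\|$. So $\phi_S(b)<1$, and $\tilde v=v(\phi(b))$ has variance $V=D+\tilde\Lambda\tilde\Lambda'$.

Following Guttman (1955), set $\tilde f=\tilde\Lambda'V^{-1}\tilde v+\nu$ and $\tilde u=\tilde v-\tilde\Lambda\tilde f$. Here $\nu$ is independent of $r$, with mean zero and variance $I-\tilde\Lambda'V^{-1}\tilde\Lambda\succeq0$. Then $(\tilde u,\tilde f)$ has covariance $\operatorname{diag}(D,I)$ and reproduces $r$. Assumption 1(ii) holds near $b=0$ by continuity.

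*Part (ii).* The multiplier is $\tau/\tilde q_S$. By (9), $\tilde q_S\ge\sqrt{S'DS}$, with equality at $b=-\lambda_S/\sqrt{S'DS}$. Finally, $\tilde q_S$ is continuous and unbounded in $b$.

*Part (iii).* The matrix $[q,\Lambda]$ equals $[DS,\Lambda]$ times an invertible matrix, so it satisfies the same row condition. In particular, Assumption 1(ii) holds for every $b$.

Now take any rival structure, padding its loadings with zeros to $m$ columns. By (9), $D-\Omega$ and $\tilde D-\Omega$ have rank at most $m+1$ and agree off the diagonal. Use the argument of Anderson and Rubin (1956). Fix $i$, and let $I_1,I_2$ be the two disjoint sets of rows. The minor with rows $\{i\}\cup I_1$ and columns $\{i\}\cup I_2$ vanishes in both matrices. It contains only the diagonal entry $(i,i)$, and that entry has a nonzero cofactor. Hence $\tilde D=D$.

It follows that $[\tilde q,\tilde\Lambda]=[q,\Lambda]O$ for some $O$ with $OE_0O'=E_0$, and therefore $O'E_0O=E_0$. The first column $(g,b')'$ of $O$ satisfies $g^2-\|b\|^2=1$. The restriction $\tilde q_S>0$ forces $g>0$, so $\tilde\phi=\phi(b)$. ∎

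### A.5 Proof of Proposition 2

Suppose $\delta\ne0$.

*Part (i).* If $m_0\le2$, then (7) holds and Appendix A.2 applies. Let $m_0\ge3$, take $b\in\tilde{\mathcal Z}$, and put $X=\Lambda C(\Lambda'b)\Lambda'$. Apply (5) to both structures and (4) to $G^{-1}$. This gives
$$X=F+\eta\omega'+\omega\eta'$$
for a diagonal matrix $F$ and a vector $\omega$.

Since $X$ annihilates $\mathcal Z$, the matrix $F$ maps $\mathcal Z$ into $\operatorname{span}(\eta,\omega)$. Any three coordinates are independent on $\mathcal Z$, so $F$ has at most two nonzero entries. The column space of $X$ lies in both $\operatorname{col}(\Lambda)$ and $\operatorname{col}(F)+\operatorname{span}(\eta,\omega)$. Because $\operatorname{col}(\Lambda)\cap\operatorname{col}(F)=\{0\}$, the rank of $X$ is at most two. So is the rank of $C(\Lambda'b)$.

Outside the stated exception, $\Lambda'\tilde{\mathcal Z}$ therefore has dimension at most one. Then $\dim(\mathcal Z\cap\tilde{\mathcal Z})\ge\dim\tilde{\mathcal Z}-1\ge2$. This contradicts (6) and Lemma A1(a).

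It remains to show that the exception is null. For $c\ne0$, the linear map from arrays $C$ to symmetric matrices $C(c)$ is onto. Symmetric matrices of rank at most two have codimension $\binom{m_0-1}{2}$, which is at least $m_0-1$ when $m_0\ge4$. The semialgebraic set of pairs $(C,c)$ with $\|c\|=1$ and $\operatorname{rank}C(c)\le2$ thus has dimension no larger than that of the space of arrays. The arrays paired with a whole circle of vectors $c$ form a set of strictly smaller dimension.

For $m_0=3$, the exception requires the plane cubic $\det C(c)=0$ to contain a line, and hence to have zero discriminant. Take $C_{iii}=1$ and $C_{123}=2$, with all other distinct entries zero. Then $\det C(c)=17c_1c_2c_3-4\sum_ic_i^3$, which defines a smooth cubic. The discriminant is therefore a nonzero polynomial in $C$.

*Part (ii).* Apply Lemmas A1 and A2 with the structures exchanged. At most one index $k$ has $\tilde a_k\ne0$ for some $a\in\mathcal Z$. Hence $\mathcal Z$ is the line spanned by $G'e_k=e_k+\delta_k\mathbf 1$. So $m_0=n-1$ and, in the original units, $S_k\lambda_k+\delta_k\lambda_S=0$. ∎

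### A.6 Proofs of Lemma 1 and Theorems 2 and 3

*Lemma 1.* Define $x$ from $\phi_0$ and $\tilde x=Gx$ from $\phi$. Write $x=Nr$. By compactness of $\Phi$, the matrices $N$ and $H$ and their inverses are uniformly bounded. Let $\kappa$ collect the $k$th cumulants of the shocks. For $k=3$ and $b\in\mathcal Z$, and for $k=4$, $a\in\mathcal Z$ and any $b$, respectively,
$$
\begin{aligned}
\operatorname{cum}(\tilde x,\tilde x,b'x)&=G\operatorname{diag}(\kappa\circ b)G',\\
\operatorname{cum}(\tilde x,\tilde x,a'x,b'x)&=G\operatorname{diag}(\kappa\circ a\circ b)G' .
\end{aligned}\tag{10}
$$
At $\phi=\phi_0$ these matrices are diagonal. So $M(\phi_0)$ annihilates $N'\mathcal Z$ and has rank at most $m$.

Now let $\phi\ne\phi_0$, and let $\mathcal V$ be any subspace of dimension $n-m$. If $k=3$, let $b$ range over $\mathcal V\cap\mathcal Z$ and put $w=\kappa\circ b$. If $k=4$, let $b$ range over $\mathcal V$ and put $w=\kappa\circ a\circ b$, where $a$ is the rescaled vector from Assumption 2(ii). In both cases $b$ ranges over a space of dimension at least two, and $\|w\|\ge c_1\|b\|$.

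Apply Lemma A1(a) with $i$ maximizing $|\delta_i|$. It gives a nonzero $b\in\mathcal V$ for which the off-diagonal part of (10) has norm at least $c_2\|\phi-\phi_0\|\,\|b\|$. That part is a uniformly bounded linear function of $M(\phi)N'b$. Thus every subspace $N'\mathcal V$ of dimension $n-m$ contains a unit vector whose image under $M(\phi)$ has norm at least $c\|\phi-\phi_0\|$. All constants depend only on $n,S,\Phi,\underline\kappa$. The min–max characterization of $s_{m+1}$ completes the proof. ∎

*Theorem 2.* Every subsequence has a further subsequence along which $\phi_0$ and all moments of $r_t$ up to order $2k$ converge. It suffices to argue along such a subsequence. The moment bound, Lyapunov's theorem and the delta method give $\sqrt T(\widehat{\mathcal K}-\mathcal K)\xrightarrow{d}Z\sim N(0,V)$. Uniform integrability gives $\widehat V\xrightarrow{p}V$. Hence
$$R_T=\sup_{\phi\in\Phi}s_1\big(\widehat M(\phi)-M(\phi)\big)=O_p(T^{-1/2}),\qquad \sup_{\phi\in\Phi}\widehat c(\phi)=O_p(1).$$
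By Lemma 1 and Weyl's inequality,
$$c\|\phi-\phi_0\|\le s_{m+1}\big(\widehat M(\phi)\big)+R_T\qquad\text{for all }\phi\in\Phi .$$
This proves the third claim. It also proves the first, because $s_{m+1}(\widehat M(\widehat\phi))^2\le\widehat Q(\phi_0)\le nR_T^2$.

For coverage, $\sqrt T\,s_{m+1}(\widehat M(\phi_0))$ is at most $Y_T=\sqrt T\,s_1(\widehat M(\phi_0)-M(\phi_0))$. Let $\phi^*$ be the limit of $\phi_0$. Both $Y_T$ and the distribution defining $\widehat c(\phi_0)$ converge weakly to the law of $Y=s_1(L_{\phi^*}Z)$, the latter in probability. If $c^*$ is the $1-\alpha$ quantile of $Y$, then $\widehat c(\phi_0)\ge c^*-\epsilon/2$ with probability tending to one. The limiting coverage is therefore at least $P(Y<c^*+\epsilon/2)\ge1-\alpha$. ∎

*Theorem 3.* The sum $\sum_{j>m}s_j(M)^2$ is the squared Frobenius distance from $M$ to the matrices of rank at most $m$. Near $M(\phi_0)$ these form a smooth manifold, whose normal space at $M(\phi_0)$ consists of the matrices $AXB'$. Hence, for a small perturbation $X$,
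$$\sum_{j>m}s_j\big(M(\phi_0)+X\big)^2=\|A'XB\|_F^2+o(\|X\|^2).$$
Taking $X=M(\phi_0+h)-M(\phi_0)$ and using Lemma 1 gives $\|\Gamma h\|\ge c\|h\|$. So $\Gamma$ has full column rank.

Put $Z_T=\sqrt T\operatorname{vec}(A'\widehat M(\phi_0)B)$. The same expansion gives
$$T\widehat Q(\phi_0+h/\sqrt T)=\|Z_T+\Gamma h\|^2+o_p(1),$$
uniformly over bounded $h$. Since $\sqrt T(\widehat\phi-\phi_0)=O_p(1)$ by Theorem 2, it equals $-(\Gamma'\Gamma)^{-1}\Gamma'Z_T+o_p(1)$. ∎

### A.7 Proof of Theorem 4

Let $x=(I-\Pi)r$ and $\tilde x=Gx$, with $G=(I-\tilde\Pi)(I-\Pi)^{-1}$. Row $i$ of $G$ is
$$g'=e_i'+(\phi_i-\tilde\phi_i)'W_i(I-\Pi)^{-1}.$$
If $\tilde\phi_i\ne\phi_i$, then $g$ has at least $\rho_i$ nonzero entries.

Under Condition MI, compute $E[(a'x)(b'x)\tilde x_i]$ from (5) in each structure:
$$a'\operatorname{diag}(\kappa\circ g)\,b=\tilde\kappa_i\tilde a_i\tilde b_i\qquad\text{for }a\in\mathcal Z,\ b\in\tilde{\mathcal Z}.$$
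Each space has codimension at most $m$, so the bilinear form on the left has rank at least $\rho_i-2m$. The form on the right has rank at most one. Hence $\rho_i\le2m+1$.

Under Condition I, Lemma A2 shows that at least $n-m$ columns of $G$ have a single nonzero entry. Since $G$ is invertible, at most one of them has that entry in row $i$. Hence $\rho_i\le m+1$. ∎

### A.8 Proof of Theorem 5

Let $\kappa_j=E[h^4]\operatorname{cum}_4(\varepsilon_j)\ne0$. Suppose $a\in\mathcal Z$ and $a'x$ is uncorrelated with each of $b'x$, $c'x$ and $d'x$. Then
$$E[(a'x)(b'x)(c'x)(d'x)]=\sum_j\kappa_ja_jb_jc_jd_j. \tag{11}$$
To verify this, expand each of the last three variables into its factor and shock parts. The term with three factor parts vanishes because $E[\varepsilon]=0$. Terms with two factor parts vanish by uncorrelatedness. Terms with one are products of $E[h^3f]$ and third moments of $\varepsilon$, so they vanish by Condition CV. In the remaining term, each product of two covariances is zero, which leaves the fourth cumulant.

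Suppose $\delta_i\ne0$, and let $\tilde D=\operatorname{Var}(\tilde u)$. Any three coordinates are independent on $\{a\in\mathcal Z:\mathbf 1'Da=0\}$. We can therefore choose $a$ in this space with $a_i=0$ such that the numbers $\kappa_ja_j/\tilde D_{jj}$, $j\ne i$, are nonzero and distinct. Define
$$\mathcal B=\{b\in\tilde{\mathcal Z}:\ \delta'b=0,\ b_i=0,\ b'Da=0\},$$
which has dimension at least $n-m-3\ge3$.

Take $b\in\mathcal B$ and any $c$ orthogonal to $e_i$, $\delta$, $Da$ and $\tilde Db$. Then $\tilde b=b$ and $\tilde c=c$. Among the four variables $a'x$, $b'x$, $c'x$ and $\tilde x_i=x_i+\delta_i\mathbf 1'x$, each of the first two is uncorrelated with the other three. So (11) applies to their product in both structures, and gives
$$\delta_i\sum_j\kappa_ja_jb_jc_j=\tilde\kappa_i\tilde a_ib_ic_i=0 .$$
This holds for every such $c$. Since $\kappa\circ a\circ b$, $Da$ and $\tilde Db$ all vanish in coordinate $i$,
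$$\kappa\circ a\circ b\in\operatorname{span}(\tilde Db)+\mathcal L,\qquad \mathcal L=\operatorname{span}(Da,\ \delta-\delta_ie_i).$$

If two linear maps satisfy $T_1b\in\operatorname{span}(T_2b)$ for all $b$, then $T_1=\mu T_2$ for a scalar $\mu$. Indeed, $T_1$ factors through $T_2$ by a map for which every nonzero vector is an eigenvector. Apply this fact modulo $\mathcal L$. The linear map $b\mapsto\kappa\circ a\circ b-\mu\tilde Db$ then sends $\mathcal B$ into $\mathcal L$.

Since $\dim\mathcal B>\dim\mathcal L$, some nonzero $b\in\mathcal B$ has $(\kappa_ja_j-\mu\tilde D_{jj})b_j=0$ for all $j$. By the choice of $a$, this $b$ has exactly one nonzero entry, at some $j\ne i$. Then $b'Da=b_jD_{jj}a_j\ne0$, which contradicts $b\in\mathcal B$. ∎

## References

Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. *Proceedings of the Third Berkeley Symposium*, 5.

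Andrews, D. W. K. and Shi, X. (2013). Inference based on conditional moment inequalities. *Econometrica*, 81.

Banafti, S. and Lee, T.-H. (2022). Inferential theory for granular instrumental variables in high dimensions. arXiv:2201.06605.

Baumeister, C. and Hamilton, J. D. (2023). A full-information approach to granular instrumental variables. Working paper.

Bonhomme, S. and Robin, J.-M. (2009). Consistent noisy independent component analysis. *Journal of Econometrics*, 149.

Cardoso, J.-F. and Souloumiac, A. (1993). Blind beamforming for non-Gaussian signals. *IEE Proceedings F*, 140.

Chaudhary, M., Fu, J. Z. and Zhou, H. (2026). Anatomy of the Treasury market: Who moves yields? Financial Markets Group Discussion Paper 959.

Comon, P. (1994). Independent component analysis, a new concept? *Signal Processing*, 36.

Dai, H., Albrecht, I., Spirtes, P. and Zhang, K. (2026). Distributional equivalence in linear non-Gaussian latent-variable cyclic causal models: Characterization and learning. arXiv:2603.04780.

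Eriksson, J. and Koivunen, V. (2004). Identifiability, separability, and uniqueness of linear ICA models. *IEEE Signal Processing Letters*, 11.

Gabaix, X. (2011). The granular origins of aggregate fluctuations. *Econometrica*, 79.

Gabaix, X. and Koijen, R. S. J. (2024). Granular instrumental variables. *Journal of Political Economy*, 132.

Gopalan Ramachandran, G. (2026). Inference with granular instruments in large panels. arXiv:2607.02095.

Guttman, L. (1955). The determinacy of factor score matrices with implications for five other basic problems of common-factor theory. *British Journal of Statistical Psychology*, 8.

Hahn, J., He, N., Liao, Z. and Zhou, W. (2026). Granular instrumental variables: Estimation and inference. arXiv:2606.14057.

Hoyer, P. O., Shimizu, S., Kerminen, A. J. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *International Journal of Approximate Reasoning*, 49.

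Jiang, Z. (2025). Identification and estimation of simultaneous equation models using higher-order cumulant restrictions. arXiv:2501.06777.

Kagan, A. M., Linnik, Y. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Ledermann, W. (1937). On the rank of the reduced correlational matrix in multiple-factor analysis. *Psychometrika*, 2.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *Journal of Business & Economic Statistics*, 30.

Lukacs, E. (1970). *Characteristic Functions*, 2nd edition. Griffin.

Mesters, G. and Zwiernik, P. (2024). Non-independent components analysis. *Annals of Statistics*, 52.

Montiel Olea, J. L., Plagborg-Møller, M. and Qian, E. (2022). SVAR identification from higher moments: Has the simultaneous causality problem been solved? *AEA Papers and Proceedings*, 112.

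Qian, E. (2023). Heterogeneity-robust granular instruments. arXiv:2304.01273.

Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica*, 18.

Robin, J.-M. and Smith, R. J. (2000). Tests of rank. *Econometric Theory*, 16.

Tramontano, D., Drton, M. and Etesami, J. (2024). Parameter identification in linear non-Gaussian causal models under general confounding. arXiv:2405.20856.
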